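\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb C}\def\NN{\mathbb N}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\II{\mathbb I}
\def\HH{\mathcal H}\def\KK{\mathcal K}\def\cL{\mathcal L}\def\cP{\mathcal P}
\def\cO{\mathcal O}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cT{\mathcal T}
\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}\def\fr{{\mathfrak r}}
\def\fa{{\mathfrak a}}\def\fm{{\mathfrak m}}
\def\del{\partial}\def\hB{\widehat B}\def\Cech{\check C}
\DeclareMathOperator{\Char}{Char}\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cyc}{CC}\DeclareMathOperator{\gr}{gr}
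\DeclareMathOperator{\ini}{in}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Characteristic cycles of Euler--Koszul homology]{Characteristic cycles of Euler--Koszul homology\\ for arbitrary multigraded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13N10, 32C38, 33C70, 14M25, 13D02.}
\keywords{$A$-hypergeometric system, Euler--Koszul homology, characteristic cycle, local cohomology, intersection cohomology of fans, Boij--S\"oderberg theory.}

\begin{abstract}
We compute the $L$-characteristic cycle of each Euler--Koszul homology module of any finitely generated $A$-graded module, at every parameter. No toric, binomial, or holonomic hypothesis is needed. We also determine the cone spanned by the resulting sequences of multiplicities.
\end{abstract}
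\maketitle

\section*{Introduction}

Let $D=\CC[x]\langle\del\rangle$ be the Weyl algebra of $X=\CC^n$, and let $R=\CC[\del]$. A weight vector $L=(L_x,L_\del)\in\QQ^{2n}$ is \emph{projective} if all entries of $L_x+L_\del$ equal the same positive number. It filters $D$ with associated graded ring $\CC[x,\xi]$. If $M$ is a finitely generated $D$-module with a good $L$-filtration, the support of $\gr^LM$ is the \emph{$L$-characteristic variety} $\Char^L(M)$. Write $\mu^{L,C}(M)$ for the length of $\gr^LM$ at the generic point of an irreducible variety $C$. The \emph{$L$-characteristic cycle} is
\[
\Cyc^L(M):=\sum_C\mu^{L,C}(M)\cdot C,
\]
summed over all irreducible components of $\Char^L(M)$, whatever their dimensions. The multiplicities do not depend on the good filtration, and they are additive in exact sequences \cite[\S4]{SW}. For $F=(\mathbf 0,\mathbf 1)$, the multiplicity of $T^*_XX$ in a holonomic module is its rank.

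An integer matrix $A=[a_1\cdots a_n]$ with $d$ rows grades $D$ by $\deg\del_j=a_j=-\deg x_j$. It also defines the Euler operators $E_i=\sum_ja_{ij}x_j\del_j$. To a graded $R$-module $N$ and a parameter $\beta\in\CC^d$, Matusevich, Miller, and Walther \cite{MMW} attach the Euler--Koszul homology modules $\HH_i(N,\beta)$. For a graded ideal $I$,
\[
\HH_0(R/I,\beta)=D/D\cdot(I,E-\beta).
\]
The toric ring $S_A=R/I_A$ gives the $A$-hypergeometric system, and other binomial ideals give the binomial $D$-modules of \cite{DMM}.

Schulze and Walther found the $L$-characteristic cycle of an $A$-hypergeometric system at generic parameters \cite{SW}. Berkesch and Fern\'andez-Fern\'andez, building on \cite{Ber}, treated all parameters. Their main theorem \cite[Theorem~4.1]{BFF} says that, for pointed $A$, the multiplicities in $\Cyc^L(\HH_i(S_A,\beta))$ can be obtained from a spectral sequence involving the ranking lattices at $\beta$. Recently, Tan proved that for $i=0$ these multiplicities are upper semicontinuous in $\beta$ \cite{Tan}. For holonomic binomial $D$-modules, the cycle at generic parameters appears in \cite{FC}, and holonomicity itself is studied in \cite{BMW}.

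In this article, we extend \cite[Theorem~4.1]{BFF} to \emph{every} integer matrix $A$ and \emph{every} finitely generated graded module $N$. The support of $N$ may now contain infinitely many torus orbits. The homology modules then need not have finite length, and $\Char^L(\HH_i(N,\beta))$ may have components that lie strictly inside those of $\Char^L(\HH_0(N,\beta))$. Theorem~\ref{thm:char} identifies all components $C$ in terms of local cohomology. Our main result, Theorem~\ref{thm:main}, gives the multiplicity of each one as a finite sum of nonnegative terms,
\[
\mu^{L,C}(\HH_i(N,\beta))=\sum_\pi b_i(N,\pi)\cdot z^{L,C}(\pi).
\]
Here $b_i(N,\pi)$ is a Betti number of an explicit complex over a polynomial ring in $d$ variables, and it does not depend on $L$. The number $z^{L,C}(\pi)$ is an explicit combination of Samuel multiplicities, and it does not depend on $N$ or $i$.

We then determine, up to scaling, which sequences of multiplicities occur along the components of $\Char^L(\HH_0(N,\beta))$. By Theorem~\ref{thm:cone}, they span exactly the cone generated by the vectors
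\[
\Big(\prod_{j\ne i}|d_j-d_i|^{-1}\Big)_{0\le i\le p}\qquad\text{for integers }0\le d_0<\dots<d_p\le d.
\]
This gives new inequalities already for the toric ring.

Our proof uses the combinatorial intersection cohomology of \cite{BBFK,BreL}. The idea that these sheaves should control composition multiplicities comes from Braden and Lunts \cite{BraL}, whose Koszul duality matches them with injective perverse sheaves on the dual toric variety. For normal $S_A$, intersection cohomology was applied to hypergeometric systems in \cite{RW}. The description of the cone rests on Boij--S\"oderberg theory \cite{BS,ES} and on Fl{\o}ystad's squarefree pure resolutions \cite{Flo}.

\subsection*{Outline}
Preliminaries on graded primes and Euler--Koszul homology are in \S\ref{sec:EK}, and characteristic varieties are found in \S\ref{sec:char}. In \S\ref{sec:betti}, we relate simple modules to Betti numbers. The cycles are computed in \S\ref{sec:mults}, and the cone of multiplicities is the subject of \S\ref{sec:cone}.

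\section{Euler--Koszul homology of graded modules}\label{sec:EK}

In this section and in \S\ref{sec:betti}, we replace $\CC$ by an arbitrary field $k$ of characteristic zero, because function fields are needed later. Fix $A\in\ZZ^{d\times n}$ and $\beta\in k^d$. Modules, submodules, and primes of $R$ are $\ZZ^d$-graded, maps have degree zero, and $N(v)_u:=N_{u-v}$.

A \emph{closed set} $W$ consists of the graded primes containing some graded ideal $\fa$. A module is \emph{supported on $W$}, or \emph{$\fa$-torsion}, if each element is killed by a power of $\fa$. We write $\Gamma_W$ for the torsion functor and $\Cech_W$ or $\Cech_\fa$ for the \v Cech complex on homogeneous generators of $\fa$, which computes local cohomology.

For a prime $\fp$, the subscript $(\fp)$ denotes localization at the homogeneous elements outside $\fp$. Let $A_\fp$ consist of the columns $a_j$ with $\del_j\notin\fp$, and set
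\[
\Lambda_\fp:=\ZZ A_\fp,\qquad V_\fp:=kA_\fp,\qquad r(\fp):=\dim V_\fp,\qquad K(\fp):=(R/\fp)_{(\fp)}.
\]
Then $k_\fp:=K(\fp)_0$ is a field, $K(\fp)\cong k_\fp[\Lambda_\fp]$, and all graded $K(\fp)$-modules are free. The \emph{complexity} of $\fp$ is
\[
c(\fp):=\operatorname{trdeg}_kk_\fp=\dim R/\fp-r(\fp).
\]
We write $\fp\preceq\fq$ if $\fq\subseteq\fp$ and $c(\fp)=c(\fq)$. For the primes containing $I_A$, this is the face order.

\begin{lemma}\label{lem:primes}
If $\fq\subseteq\fp$, then $c(\fp)\le c(\fq)$. For fixed $\fq$, there are finitely many $\fp\preceq\fq$, and each has the following properties.
\begin{enumerate}
\item The degree zero part of $R':=(R/\fq)_{(\fp)}$ is the field $k_\fp$, and $[k_\fq:k_\fp]<\infty$.
\item The map $\fr\mapsto\sigma_\fr:=\RR_{\ge0}A_\fr+\RR A_\fp$ identifies the interval $[\fp,\fq]$ with the face lattice of $\sigma_\fq$.
\item The ring $T:=\bigoplus_{v\in\sigma_\fq}K(\fq)_v$ is finite over $R'$.
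\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R'_0\subseteq k_\fq$ is local with residue field $k_\fp$. Lifts of a transcendence basis of $k_\fp$, together with any nonzero element of the maximal ideal, are algebraically independent. This proves the inequality and (1).

By Gordan's lemma, $T\cong k_\fq[\Lambda_\fq\cap\sigma_\fq]$ is a finitely generated $R'$-algebra. Each homogeneous element has a power in $k_\fq R'$, so (3) holds. The graded primes of $T$ correspond to the faces of $\sigma_\fq$, and each $\fr\in[\fp,\fq]$ is contracted from one of them. The columns of $A_\fq$ on that face are those of $A_\fr$, so the face is $\sigma_\fr$. This proves (2). By (2), $\fp$ is a minimal prime of $\fq+\langle\del_j\mid\del_j\in\fp\rangle$, which leaves finitely many choices for $\fp$.
\end{proof}

Let $B$ be the ring of polynomial functions on $k^d$, with linear forms $B_1$ and maximal ideal $\fm=\langle B_1\rangle$. Let $V_\fp^\perp\subseteq B_1$ be the forms vanishing on $V_\fp$, and set $B(\fp):=B/\langle V_\fp^\perp\rangle$. The ring $B$ acts on every graded $D$-module by
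\[
\gamma\circ y:=\gamma(E-\beta+\deg y)\,y\qquad(\gamma\in B_1,\ y\text{ homogeneous}).
\]
This action is $D$-linear, and all maps of graded $D$-modules are $B$-linear. On $D\otimes N:=D\otimes_RN=k[x]\otimes_kN$, it reads
\begin{equation}\label{eq:action}
\gamma\circ(P\otimes y)=\sum_j\gamma(a_j)\,x_jP\otimes\del_jy+\gamma(\deg y-\beta)\,P\otimes y.
\end{equation}
The \emph{Euler--Koszul homology} $\HH_i(N)=\HH_i(N,\beta):=\Tor_i^B(D\otimes N,k)$ is computed by the Koszul complex of $B_1$ on $D\otimes N$. The functor $D\otimes-$ is exact and commutes with localization. From the definition of the action, if $\fm\circ M=0$ and $y\in M$ is homogeneous and nonzero, then
\begin{equation}\label{eq:degree}
\fp y=0\quad\Longrightarrow\quad\deg y\in\beta+V_\fp .
\end{equation}

\begin{lemma}\label{lem:theta}
Let $T$ be a $\fp$-torsion $R_{(\fp)}$-module. Then $V_\fp^\perp$ acts diagonalizably on $D\otimes T$, so its common kernel $\Theta(T)$ is an exact functor of $T$. The module $\Theta(T)$ is the union of a chain $0=\Theta_0\subseteq\Theta_1\subseteq\cdots$ whose quotients are direct sums of modules $D\otimes K(\fp)(v)$ with $v\in\beta+V_\fp$. It is free over $B(\fp)$, and it is nonzero exactly when $T$ has a degree in $\beta+V_\fp$.
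\end{lemma}

\begin{proof}
The operator $\theta=\sum_{\del_j\in\fp}x_j\otimes\del_j$ is locally nilpotent on $k[x]\otimes T$. For $\gamma\in V_\fp^\perp$, let $\gamma'$ be the diagonal operator given by the last term of \eqref{eq:action}. The first term is $[\gamma',\theta]$, which commutes with $\theta$. Hence $\gamma$ acts as $e^{-\theta}\gamma'e^{\theta}$.

The submodules $(0:_T\fp^m)$ induce the required chain, because $\gamma$ acts on $D\otimes K(\fp)(v)$ by the scalar $\gamma(v-\beta)$. Filter $D\otimes K(\fp)(v)$ by degree in $x$. The symbols of a basis of $B_1/V_\fp^\perp$ are part of a system of variables for $K(\fp)[x]$ over $K(\fp)$, since each $\del_j\notin\fp$ is a unit. This proves freeness.
\end{proof}

\begin{lemma}\label{lem:dim}
If all primes containing a graded ideal $I\subseteq k[\xi]$ have complexity at most $c$, then $\dim\Var(I,Ax\xi)\le n+c$, where $Ax\xi:=\sum_ja_jx_j\xi_j$. In particular, $\HH_0(N)$ is holonomic if $N$ is finitely generated and its associated primes have complexity zero.
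\end{lemma}

\begin{proof}
Stratify $\xi$-space by coordinate tori. A component of the intersection of $\Var(I)$ with a stratum has a graded prime $\fp$ and dimension $r(\fp)+c(\fp)$. The fibers over it have dimension $n-r(\fp)$. For the last claim, filter $\HH_0(N)$ by degree in $x$.
\end{proof}

A \emph{pair} $\pi=(\fp,\lambda)$ consists of a prime $\fp$ and a coset $\lambda=u+\Lambda_\fp$ in $\ZZ^d$ with $\lambda\subseteq\beta+V_\fp$. Each prime lies in finitely many pairs. Write $(\fp,\lambda)\preceq(\fq,\kappa)$ if $\fp\preceq\fq$ and $\lambda\subseteq\kappa$. Set
\[
J(\pi):=\HH_0(K(\fp)(u)).
\]
This is a $\fp$-torsion $R_{(\fp)}$-module. By the proof of Lemma~\ref{lem:theta}, its associated graded module for the degree in $x$ is $K(\fp)[x]/\langle Ax\xi\rangle$, a polynomial ring over $K(\fp)$ in $n-r(\fp)$ variables. In particular, $K(\fp)(u)\subseteq J(\pi)$.

\begin{lemma}\label{lem:J}
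Let $\pi=(\fp,u+\Lambda_\fp)$ be a pair.
\begin{enumerate}
\item Let $N$ be an $R/\fq$-module with degrees in $v+\Lambda_\fq$. In any subquotient of $D\otimes N$, the nonzero homogeneous elements killed by $\fq$ have degrees in $v+\Lambda_\fq$.
\item Every nonzero submodule of $J(\pi)$ contains a copy of $Dt\subseteq J(\pi)$ for some nonzero homogeneous $t\in K(\fp)(u)$.
\item If $c(\fp)=0$, then $J(\pi)$ has a unique simple submodule $\Sigma(\pi)$. It meets $K(\fp)(u)$ nontrivially, $\Sigma(\pi)_{(\fp)}=J(\pi)$, and $\operatorname{End}\Sigma(\pi)=k_\fp$. Different pairs give nonisomorphic modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Kashiwara's equivalence, taking the common kernel of the variables $\del_j\in\fq$ is exact on $D$-modules where they act locally nilpotently. For $D\otimes N$, this kernel is $k[x_j\mid\del_j\notin\fq]\otimes N$.

(2) The submodule contains a homogeneous $y\ne0$ killed by $\fp$. By (1), some $t\ne0$ in $K(\fp)(u)$ has the same degree, and $t\mapsto y$ extends to an endomorphism of $J(\pi)$. On the associated graded domain, it induces multiplication by the symbol of $y$ divided by $t$. It is therefore injective.

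(3) An element $f\in\fp$ lowers the degree in $x$ by one, and it acts on symbols as $\sum_j(\del f/\del\xi_j)\,\del/\del x_j$. The Jacobian matrix of $\fp$ has generic rank $n-r(\fp)$, so no symbol of positive degree is killed by all these derivations. Thus $(0:_{J(\pi)}\fp)=K(\fp)(u)$. It follows that $\operatorname{End}J(\pi)=k_\fp$, that every nonzero submodule meets $K(\fp)(u)$, and that any two nonzero submodules meet. A simple submodule exists because each $Dt$ is holonomic by Lemma~\ref{lem:dim}. It is unique and localizes to $J(\pi)$, so it has the same endomorphisms as $J(\pi)$. Its only associated prime is $\fp$, and it determines the coset by (1).
\end{proof}

We will also use the following consequence of the truncation triangle. If $\KK$ is a bounded complex and $H_j(\KK)$ is supported on $W$ for all $j>i$, then
\begin{equation}\label{eq:trunc}
H_i(\Cech_W(\KK))=\Gamma_WH_i(\KK).
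\end{equation}

\section{Characteristic varieties of Euler--Koszul homology}\label{sec:char}

Let $k=\CC$, and fix a projective weight vector $L$, scaled to be integral. For a prime $\fq$ and a closed set $W$, define
\[
\Ch^L(\fq):=\Var(\ini_L\fq,\,Ax\xi)\subseteq T^*X,\qquad\Ch^L(W):=\bigcup_{\fq\in W}\Ch^L(\fq).
\]
Only the minimal primes of $W$ are needed in the union. For a component $C$ of $\Ch^L(\fq)$, let $e^{L,C}(\fq)$ be the Samuel multiplicity of $\langle Ax\xi\rangle$ in the local ring of $\CC[x,\xi]/\langle\ini_L\fq\rangle$ at $C$. Set $e^{L,C}(\fq):=0$ for all other $C$.

\begin{lemma}\label{lem:AR}
If $M$ is a finitely generated graded $D$-module and $M'$ is a subquotient of some $M^m$, then $\Char^L(M'/\fm M')\subseteq\Char^L(M/\fm M)$.
\end{lemma}

\begin{proof}
We may assume $M'\subseteq M$. The module $\bigoplus_a\fm^aM$ is noetherian over $D\otimes_\CC B$, so the Artin--Rees argument gives $M'\cap\fm^aM\subseteq\fm M'$ for large $a$. Thus $M'/\fm M'$ is a subquotient of $M/\fm^aM$, which is an iterated extension of quotients of $M/\fm M$.
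\end{proof}

The next statement adapts the Euler characteristic argument of \cite[\S4]{SW}.

\begin{prop}\label{prop:prime}
The variety $\Ch^L(\fq)$ is empty or of pure dimension $n+c(\fq)$. Let $v\in\ZZ^d\cap(\beta+V_\fq)$ and $H_j:=\Tor_j^{B(\fq)}(D\otimes(R/\fq)(v),\CC)$. Then $\Char^L(H_j)\subseteq\Char^L(H_0)=\Ch^L(\fq)$, and for each component $C$ of this variety,
\[
\sum_j(-1)^j\mu^{L,C}(H_j)=e^{L,C}(\fq).
\]
\end{prop}

\begin{proof}
The Rees ring of $R/\fq$ is a graded domain $\CC[\xi,h]/\widetilde\fq\subseteq(R/\fq)[h^{\pm1}]$ with $\deg h=0$ and $c(\widetilde\fq)=c(\fq)+1$. Its quotient by $h$ is $\CC[\xi]/\ini_L\fq$. So the components of $\Var(\ini_L\fq)$ have dimension $r(\fq)+c(\fq)$. By Lemma~\ref{lem:primes}(1), the primes containing $\widetilde\fq$ and $h$ have complexity at most $c(\fq)$. Lemma~\ref{lem:dim} now gives $\dim\Ch^L(\fq)\le n+c(\fq)$. Modulo $\ini_L\fq$, the ideal $\langle Ax\xi\rangle$ is generated by $r(\fq)$ elements. By Krull's theorem, every component $C$ has dimension $n+c(\fq)$, and these elements form a system of parameters at $C$.

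Since $L$ is projective, their Koszul complex is the associated graded complex of the Koszul complex $\KK$ that computes $H_\bullet$. Its Euler characteristic at $C$ is $e^{L,C}(\fq)>0$ by Serre's theorem \cite[Chapter~IV]{Ser}. Let $\widetilde H_j$ be the homology of the Rees complex of $\KK$, with $h$-torsion submodule $T_j$. There are exact sequences
\[
0\to\widetilde H_j/h\to H_j(\gr^L\KK)\to(0:_{T_{j-1}}h)\to0,\qquad
0\to T_j/h\to\widetilde H_j/h\to\gr^LH_j\to0 .
\]
Hence $\Char^L(H_j)\subseteq\Ch^L(\fq)$. A power of $h$ kills $T_j$, so $T_j/h$ and $(0:_{T_j}h)$ have the same length at $C$ (see \cite[Lemma~3.2]{Tan}). This proves the displayed formula. In particular, $C$ lies in some $\Char^L(H_j)$, and so in $\Char^L(H_0)$ by Lemma~\ref{lem:AR}.
\end{proof}

Let $\cC_W$ be the category of finitely generated graded $D$-modules that are killed by $\fm$ and supported on $W$. Each $M\in\cC_W$ is a quotient of $\HH_0(N')$ for a finitely generated $R$-submodule $N'\subseteq M$. Since $\HH_0((R/\fq)(v))=0$ for $v\notin\beta+V_\fq$, a prime filtration of $N'$ gives
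\begin{equation}\label{eq:upper}
\Char^L(M)\subseteq\Ch^L(W)\qquad\text{for all }M\in\cC_W.
\end{equation}

For $i\ge0$, let $W_i=W_i(N,\beta)$ be the set of primes that contain a prime $\fq$ such that
\begin{equation}\label{eq:Wi}
H^j_\fq(N)_{(\fq)}\text{ has a degree in }\beta+V_\fq\text{ for some }j\le d-r(\fq)-i .
\end{equation}

\begin{theorem}\label{thm:char}
If $N$ is a finitely generated graded $R$-module, then $W_i$ is closed, it is the support of $\HH_i(N,\beta)$ over $R$, and
\[
\Char^L(\HH_i(N,\beta))=\Ch^L(W_i).
\]
\end{theorem}

\begin{proof}
For a subspace $U\subseteq B_1$, let $\KK^U$ be the Koszul complex of $U$ on $D\otimes N$. Suppose that $U\supseteq V_\fq^\perp$, and set $T^j:=H^j_\fq(N)_{(\fq)}$. Using an injective resolution, we may replace $\Cech_\fq(N)_{(\fq)}$ by a quasi-isomorphic complex of $\fq$-torsion $R_{(\fq)}$-modules. In Lemma~\ref{lem:theta}, the nonzero eigenvalues contribute no Koszul homology, and a complement of $V_\fq^\perp$ in $U$ gives a regular sequence on each nonzero $\Theta(T^j)$. Therefore
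\begin{equation}\label{eq:local}
H_i(\Cech_\fq(\KK^U))_{(\fq)}\cong\bigoplus_j{\textstyle\bigwedge^{i+j}}V_\fq^\perp\otimes\Theta(T^j)/U\Theta(T^j).
\end{equation}
For $i\ge0$, this is nonzero exactly when \eqref{eq:Wi} holds.

By \eqref{eq:trunc}, the top degree in which $\KK^U_{(\fp)}$ has homology is the largest of the corresponding degrees for $\Cech_\fq(\KK^U)_{(\fq)}$ with $\fq\subseteq\fp$. The maximum is attained at an associated prime of the top homology. Thus, whenever $U\supseteq V_\fp^\perp$,
\begin{equation}\label{eq:criterion}
\fp\in W_i\iff H_j(\KK^U)_{(\fp)}\ne0\text{ for some }j\ge i .
\end{equation}
Taking $U=B_1$ shows that $W_i$ is the support of $\bigoplus_{j\ge i}\HH_j(N)$. This module is finitely generated over $D$, so $W_i$ is closed. By \eqref{eq:upper}, $\Char^L(\HH_i(N))\subseteq\Ch^L(W_i)$.

Now let $\fq$ be a minimal prime of $W_i$, so that \eqref{eq:Wi} holds, and let $U\supseteq V_\fq^\perp$. By \eqref{eq:criterion}, $H_j(\KK^U)_{(\fq)}$ is $\fq$-torsion for $j\ge i$. By \eqref{eq:trunc}, $H_i(\KK^U)_{(\fq)}$ is then the nonzero module \eqref{eq:local}. For $U=B_1$, this proves the claim on the support.

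For $U=V_\fq^\perp$, Lemma~\ref{lem:theta} shows that $H_i(\KK^U)_{(\fq)}$ contains some $D\otimes K(\fq)(v)$ with $v\in\beta+V_\fq$. Clearing denominators, we find a copy of $D\otimes(R/\fq)(v')$ in $M_U:=H_i(\KK^U)$, with $v'\in v+\Lambda_\fq$. By Lemma~\ref{lem:AR} and Proposition~\ref{prop:prime},
\[
\Ch^L(\fq)\subseteq\Char^L(M_U/\fm M_U).
\]
For $\gamma\notin U$, the module $M_U/\gamma M_U$ embeds in $M_{U+\CC\gamma}$. By Lemma~\ref{lem:AR}, the inclusion therefore persists as $U$ grows to $B_1$, where $M_U=\HH_i(N)$.
\end{proof}

\section{Multiplicities of simple modules are Betti numbers}\label{sec:betti}

We return to an arbitrary field $k$ of characteristic zero. A closed set $W$ is \emph{level} at $\fp\in W$, or at a pair $\pi=(\fp,u+\Lambda_\fp)$, if all primes in
\[
\cP:=\{\fq\in W\mid\fq\subseteq\fp\}
\]
have the same complexity. By Lemma~\ref{lem:primes}, applied to the minimal primes of $W$, this happens at finitely many pairs, and $(\cP,\preceq)$ is then a finite poset with least element $\fp$. Fix such $W$ and $\pi$.

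Define graded $B$-modules $\cL(\fq)$ for $\fq\in\cP$, with restriction maps $\cL(\fq)\to\cL(\fr)$ for $\fr\preceq\fq$, as follows. Set $\cL(\fp):=B(\fp)$. For $\fq\ne\fp$, let
\[
\cL(\fq)\twoheadrightarrow\cL(\del\fq):=\varprojlim_{\fr\prec\fq}\cL(\fr)
\]
be a minimal cover by a graded free $B(\fq)$-module. Denote its kernel by $\cL^\circ(\fq)$, and set $\cL^\circ(\fp):=\cL(\fp)$. This construction is defined over $\QQ$. On $[\fp,\fq]$, it is the intersection cohomology sheaf of the pointed cone $\sigma_\fq/\sigma_\fp$, with scalars extended to $B$.

Write $g(P)$ for the value at $1$ of Stanley's toric $g$-polynomial of a face lattice $P$, and $P^*$ for the dual lattice. If $P$ is Boolean, then $g(P)=1$. We need the following known facts; see \cite{Bra} for a survey.

\begin{theorem}[{\cite{BBFK,BreL,Kar}, \cite[\S8]{Sta}}]\label{thm:IC}
The modules $\cL(\fq)$ and $\cL^\circ(\fq)$ are free over $B(\fq)$ of rank $g([\fp,\fq])$, with generators in degrees between $0$ and $r(\fq)-r(\fp)$. Moreover, if $\fp\ne\fq$, then
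\[
\sum_{\fr\in[\fp,\fq]}(-1)^{r(\fq)-r(\fr)}g([\fp,\fr])\,g([\fr,\fq]^*)=0.
\]
\end{theorem}

For any graded $R$-module $N$, set $N[\fq]:=(N_{(\fq)})_u$. Localization gives maps $N[\fr]\to N[\fq]$ for $\fr\preceq\fq$. Define
\[
\II_\pi(N):=\Big\{(y_\fq)\in\prod_{\fq\in\cP}N[\fq]\otimes_k\cL(\fq)\ \Big|\ y_\fr\text{ and }y_\fq\text{ agree in }N[\fq]\otimes_k\cL(\fr)\text{ for all }\fr\preceq\fq\Big\}.
\]
This is a module over $B$ and over the local ring $(R_{(\fp)})_0$. Up to isomorphism, it does not depend on the representative $u$. Choosing the components $y_\fq$ one at a time, in increasing order, shows that
\begin{equation}\label{eq:filtration}
\II_\pi(N)\text{ has a natural filtration with quotients }N[\fq]\otimes_k\cL^\circ(\fq),\quad\fq\in\cP.
\end{equation}
In particular, $\II_\pi$ is exact and commutes with directed unions. The Betti numbers in our formula are
\begin{equation}\label{eq:b}
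b_i^W(N,\pi):=\operatorname{length}_{(R_{(\fp)})_0}\Tor_i^B\big(\II_\pi(\Cech_W(N)),k\big),
\end{equation}
where $\Tor$ of a complex is the homology of the total Koszul complex. If $N$ is supported on $W$, then $\Cech_W(N)$ may be replaced by $N$.

Let $\hB$ be the $\fm$-adic completion of $B$, and let a hat denote $\hB\otimes_B-$.

\begin{theorem}\label{thm:psi}
Suppose that $W$ is level at $\pi$ and $c(\fp)=0$. There is an exact functor $\psi$ from graded $D$-modules to $\hB$-modules with the following properties.
\begin{enumerate}
\item $\psi(M)=\psi(M_{(\fp)})$. For a pair $\pi'$ of complexity zero, $\dim_k\psi(\Sigma(\pi'))$ is $[k_\fp:k]$ if $\pi'=\pi$, and zero otherwise.
\item $\dim_k\psi(M)<\infty$ if $M$ is finitely generated, killed by $\fm$, and supported on $W$.
\item If $N$ is a graded $R$-module, $i\in\ZZ$, and $\HH_j(N)$ is supported on $W$ for all $j\ge i$, then
\[
\psi(\HH_i(N))\cong\Tor_i^B\big(\II_\pi(\Cech_W(N)),k\big).
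\]
\end{enumerate}
\end{theorem}

\begin{proof}
After shifting the gradings and $\beta$, we may assume that $u=0$ and $\beta\in V_\fp$. Let $\mathsf E$ be the injective hull of $\Sigma:=\Sigma(\pi)$ among graded $D$-modules. If $\Sigma\subseteq M\subseteq\mathsf E$ with $M$ finitely generated, and $\gamma\in B_1$, then the kernel and image of a large power of $\gamma$ on $M$ meet in zero. The kernel contains the essential submodule $\Sigma$, so the image vanishes.

It follows that $\Hom(M,\mathsf E)$ is $\fm$-torsion for every finitely generated $M$. Let $\psi(M)$ be its $k$-dual, which is a $\hB$-module. Extend $\psi$ to all modules by taking the direct limit over finitely generated submodules. This functor is exact and $B$-linear, so it commutes with Koszul homology. It kills every module that does not have $\Sigma$ as a subquotient. Thus (1) follows from Lemma~\ref{lem:J}(3).

Set $\Psi(N):=\psi(D\otimes N)$, and let $\cT$ be the category of finitely generated graded $R_{(\fp)}$-modules supported on $W$. Each $N\in\cT$ is the localization of a finitely generated $R$-submodule $N'$, and $\HH_0(N')$ is holonomic by Lemma~\ref{lem:dim}. So the socle $\Hom(\HH_0(N'),\mathsf E)$ of $\Hom(D\otimes N',\mathsf E)$ has finite dimension. By Matlis duality, $\Psi(N)$ is finitely generated over $\hB$. This proves (2), since there $\psi(M)$ is a quotient of some $\Psi(N)/\fm\Psi(N)$.

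To prove (3), we show that $\Psi\cong\widehat{\II}_\pi$ as functors on $\cT$.

\smallskip\noindent\emph{Step 1: freeness.}
Let $\fr\in\cP$, and let $Y$ be a finitely generated $K(\fr)$-module with degrees in $V_\fr$. Let $Y^+$ and $Y^\circ$ be its parts with degrees in $\sigma_\fr$ and in the relative interior of $\sigma_\fr$. They lie in $\cT$, by Gordan's lemma and Lemma~\ref{lem:primes}(3).

Let $\gamma$ be an integral inner normal to a facet of $\sigma_\fr$. Then $\gamma(\beta)=0$. By \eqref{eq:action}, $\gamma$ acts as $-m$ on $D\otimes(Y_{\gamma\ge-m}/Y_{\gamma>-m})$. For $m>0$, the element $\gamma+m$ is a unit of $\hB$, so $\Psi(Y/Y_{\gamma\ge0})=0$. Intersecting over the facets gives
\[
\Psi(Y^+)=\Psi(Y).
\]
Thus $\Psi(Y)$ is finitely generated over $\hB(\fr)$. It has no higher Koszul homology over $B(\fr)$ by Lemma~\ref{lem:theta}, so it is free. The chain in Lemma~\ref{lem:theta} now shows that $\Psi(T)$ is free over $\hB(\fr)$ for every $\fr$-torsion $R_{(\fr)}$-module $T$.

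\smallskip\noindent\emph{Step 2: if $\fr\ne\fp$, then $\Psi(Y^\circ)\subseteq\fm\Psi(Y)$.}
The module $\HH_0(Y)$ is a direct sum of modules $J(\fr,\kappa)$. Let $Q$ be its quotient by the sum of the corresponding $\Sigma(\fr,\kappa)$. Then $Q_{(\fr)}=0$, and $\Psi(Y)/\fm\Psi(Y)=\psi(Q_{(\fp)})$ by (1). It suffices to show that $Y^\circ\to Q_{(\fp)}$ is zero. Otherwise its image contains a homogeneous element whose annihilator is a prime $\fr'$ with $\fp\preceq\fr'\prec\fr$. By \eqref{eq:degree}, the degree of this element lies in $V_{\fr'}$. This is impossible for an interior point of $\sigma_\fr$.

\smallskip\noindent\emph{Step 3: a natural transformation.}
For $\fq\in\cP$, let $I_\fq$ be the union over $m$ of the graded $k$-duals of $(R/\fq^m)_{(\fq)}$. For $N\in\cT$, a prime filtration shows that $\dim_kN[\fq]<\infty$. By Krull's intersection theorem, $(\fq^mN)[\fq]=0$ for large $m$. Hence
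\[
\Hom(N,I_\fq)=N[\fq]^*.
\]
Each $I_\fq$ is a directed union of objects of $\cT$. So the maps $N[\fr]\to N[\fq]$ are induced by compatible maps $I_\fq\to I_\fr$.

By Step 1 and (1), $\Psi(K(\fp))$ is free of rank $[k_\fp:k]$ over $\hB(\fp)$. By Nakayama's lemma, it is free of rank one over $k_\fp\otimes_k\hB(\fp)$. Fix a generator and an embedding $K(\fp)\subseteq I_\fp$. Since $\Psi(I_\fp/K(\fp))$ is free, the trace of $k_\fp/k$ extends to a map $\phi_\fp\colon\Psi(I_\fp)\to\hB(\fp)=\widehat\cL(\fp)$. Each $\Psi(I_\fq)$ is free over $\hB(\fq)$, and $\widehat\cL(\fq)\to\widehat\cL(\del\fq)$ is onto. We can therefore choose, inductively, maps $\phi_\fq\colon\Psi(I_\fq)\to\widehat\cL(\fq)$ that commute with restriction.

For $y\in\Psi(N)$, the rule $f\mapsto\phi_\fq(\Psi(f)y)$ on $\Hom(N,I_\fq)$ is an element of $N[\fq]\otimes\widehat\cL(\fq)$. These elements define a natural map
\[
\eta_N\colon\Psi(N)\longrightarrow\widehat\II_\pi(N).
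\]
It is bijective for $N=K(\fp)$, because the trace pairing is nondegenerate.

\smallskip\noindent\emph{Step 4: $\eta$ is an isomorphism.}
Fix $\fq\in\cP$. If $v\notin\Lambda_\fq$, then both functors vanish on $(R/\fq)_{(\fp)}(v)$. For $\II_\pi$, this holds by degrees. For $\Psi$, it follows from Lemma~\ref{lem:J}(1), since $\Sigma$ contains a nonzero element killed by $\fq$ with degree in $\Lambda_\fp\subseteq\Lambda_\fq$.

For $\fr\in[\fp,\fq]$, let $T_\fr$ be the quotient of the ring $T$ in Lemma~\ref{lem:primes}(3) whose degrees lie in $\sigma_\fr$. Then $T_\fr=Y^+$ for $Y=(T_\fr)_{(\fr)}$. For $\fr\ne\fp$, the sequence
\[
0\to Y^\circ\to T_\fr\to\varprojlim_{\fr'\prec\fr}T_{\fr'}\to0
\]
is exact in each degree, because each boundary point of $\sigma_\fr$ lies in a smallest face. By Steps 1 and 2, $\Psi(T_\fr)\to\varprojlim\Psi(T_{\fr'})$ is a minimal free cover over $\hB(\fr)$.

On the other hand, $T_\fr[\fr']$ is $k_\fq$ for $\fr'\preceq\fr$ and zero otherwise. So $\II_\pi(T_\fr)=k_\fq\otimes\cL(\fr)$, and $\widehat\II_\pi(T_\fr)\to\varprojlim\widehat\II_\pi(T_{\fr'})$ is also a minimal free cover. We already know that $\eta$ is bijective on $T_\fp$, which is a sum of shifts of $K(\fp)$. A map between minimal free covers that lifts an isomorphism is an isomorphism. Hence $\eta$ is bijective on each $T_\fr$, and in particular on $T_\fq$.

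Assume, by induction on $\fq$, that $\eta$ is bijective on the objects of $\cT$ supported on primes $\fr\prec\fq$. If $v\in\Lambda_\fq$, then $(R/\fq)_{(\fp)}(v)$ and $T_\fq$ both embed in $K(\fq)$, and their quotients by their intersection are such objects. So $\eta$ is bijective on all shifts of $(R/\fq)_{(\fp)}$. Prime filtrations complete the induction.

\smallskip
Passing to directed unions, $\Psi\cong\widehat\II_\pi$ on all $R_{(\fp)}$-modules supported on $W$. Now let $N$ be as in (3). The complex $\Cech_W(N)_{(\fp)}$ is quasi-isomorphic to a complex of such modules, and both functors are exact. So the right side of (3) is $\psi$ applied to the $i$th Euler--Koszul homology of $\Cech_W(N)$. That homology is $\HH_i(N)$ by \eqref{eq:trunc}.
\end{proof}

\section{Computing the $L$-characteristic cycles}\label{sec:mults}

From now on, the ground field is $\CC$. For a pair $\pi'=(\fq,\kappa)$, set
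\begin{equation}\label{eq:z}
z^{L,C}(\pi'):=\sum_{(\fp,\lambda)\preceq\pi'}(-1)^{r(\fq)-r(\fp)}\,[k_\fq:k_\fp]\;g([\fp,\fq]^*)\;e^{L,C}(\fp).
\end{equation}

\begin{theorem}\label{thm:main}
Let $A\in\ZZ^{d\times n}$ and $\beta\in\CC^d$ be arbitrary. Let $L$ be a projective weight vector, $N$ a finitely generated graded $R$-module, and $i\ge0$. If $W\supseteq W_i(N,\beta)$ is closed and $C$ is an irreducible component of $\Ch^L(W)$, then
\[
\mu^{L,C}(\HH_i(N,\beta))=\sum_\pi b_i^W(N,\pi)\cdot z^{L,C}(\pi),
\]
where $\pi$ runs over the finitely many pairs at which $W$ is level. Both factors in each term are nonnegative integers. For $W=W_i(N,\beta)$, this formula gives every coefficient of $\Cyc^L(\HH_i(N,\beta))$.
\end{theorem}

We record two special cases before the proof. For the first, assume as in \cite{BFF} that $A$ is pointed and $\ZZ A=\ZZ^d$, and let $W$ be the support of $S_A$. Its primes correspond to the faces $G$ of $A$, and they all have $k_G=\CC$. The components of $\Ch^L(W)$ are the varieties $C=\overline{C_A^\tau}$ indexed by the faces $\tau$ of the $(A,L)$-umbrella. By Proposition~\ref{prop:prime}, $e^{L,C}(G)$ is the generic multiplicity $\mu_G^{L,\tau}$ if $\tau\subseteq G$, and it is zero otherwise. These generic multiplicities are the sums of volumes in \cite[Theorem~4.21]{SW}. For $\pi=(G,u+\ZZ G)$, let
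\[
\Delta_\pi:=\{G'\succeq G\mid u\notin\NN A+\ZZ G'\},\qquad\cL(\Delta_\pi):=\varprojlim_{G'\in\Delta_\pi}\cL(G').
\]
Thus $\Delta_\pi$ is nonempty exactly when $u+\ZZ G$ is one of the ranking lattices at $\beta$.

\begin{cor}\label{cor:toric}
In this setting, write $\mu_i:=\mu^{L,C}(\HH_i(S_A,\beta))$. Then
\[
\mu_i=\sum_\pi\dim_\CC\Tor_{i+1}^B(\cL(\Delta_\pi),\CC)\cdot z^{L,C}(\pi)\quad\text{for }i\ge1,
\]
and $\mu_0=\mu_A^{L,\tau}+\mu_1-\mu_2+\cdots$.
\end{cor}

\begin{proof}
The space $S_A[G']$ is zero for $G'\in\Delta_\pi$ and is $\CC$ otherwise. So $\II_\pi(S_A)$ is the kernel of the surjection $\cL(A)\to\cL(\Delta_\pi)$, and $\cL(A)$ is free over $B$. The last claim is Proposition~\ref{prop:prime}.
\end{proof}

\begin{cor}\label{cor:origin}
If $W_i(N,\beta)\subseteq\{\langle\del\rangle\}$, then
\[
\Cyc^L(\HH_i(N,\beta))=\sum_j\binom{d}{i+j}\dim_\CC H^j_{\langle\del\rangle}(N)_\beta\cdot T^*_XX .
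\]
\end{cor}

\begin{proof}
Take $W=\{\langle\del\rangle\}$. Then $\II_\pi$ extracts the degree $\beta$ part, and $\fm$ acts on it as zero.
\end{proof}

\begin{example}
Let $Y\subseteq\PP^m$ be a smooth curve of genus $p_g$. Let $R$ have $d$ copies of the homogeneous coordinates as variables, graded by the $d$ unit vectors, and let
\[
N=\bigoplus_{v\in\NN^d}H^0(Y,\cO_Y(v_1+\dots+v_d)),\qquad\beta=0.
\]
The set $W_0$ is the support of $N$, whose minimal prime has complexity one. So $\HH_0(N,0)$ is not holonomic. Away from the origin, $N$ is the structure sheaf of the complement of the zero section in $\cO_Y(-1)^{d}$, which is smooth of dimension $d+1$. Hence $W_1\subseteq\{\langle\del\rangle\}$. The only nonzero $H^j_{\langle\del\rangle}(N)_0$ is $H^2_{\langle\del\rangle}(N)_0=H^1(Y,\cO_Y)$. Therefore
\[
\Cyc^L(\HH_i(N,0))=p_g\binom{d}{i+2}\cdot T^*_XX\qquad\text{for }i\ge1 .
\]
\end{example}

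To prove Theorem~\ref{thm:main}, we need a substitute for composition series. For an additive function $\nu\colon\cC_W\to\NN$ and a pair $\pi=(\fp,u+\Lambda_\fp)$ with $\fp\in W$, let $\nu(\pi)$ be the least value of $\nu$ on a nonzero finitely generated submodule of $J(\pi)$. By Lemma~\ref{lem:J}(2), this value is attained on some $Dt$ with $t\in K(\fp)(u)$ homogeneous, and then on all nonzero submodules of $Dt$. Any two such elements have a common nonzero multiple over $R$. So $\nu(Dt)=\nu(\pi)$ for all sufficiently divisible $t$.

\begin{lemma}\label{lem:additive}
Given $M\in\cC_W$ and finitely many additive functions $\nu\colon\cC_W\to\NN$, there are integers $m_\pi\ge0$, almost all zero, such that $\nu(M)=\sum_\pi m_\pi\nu(\pi)$ for each of these functions.
\end{lemma}

\begin{proof}
Suppose that $M\ne0$. Let $\fp$ be maximal under inclusion among its associated primes, and let $y$ be a homogeneous element with annihilator $\fp$. By \eqref{eq:degree}, $\pi=(\fp,\deg y+\Lambda_\fp)$ is a pair. The only associated prime of $Dy$ is $\fp$, so $Dy$ embeds in $(Dy)_{(\fp)}$, which is a quotient of $J(\pi)$.

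Choose a homogeneous $t\in R\smallsetminus\fp$ such that $\nu(Dt)=\nu(\pi)$ for all the given $\nu$. The nonzero module $Dty$ is a quotient of $Dt\subseteq J(\pi)$. If the kernel is zero, then $\nu(Dty)=\nu(\pi)$ for all $\nu$. Otherwise the kernel has value $\nu(\pi)$, and $\nu(Dty)=0$ for all $\nu$. Now pass to $M/Dty$ and use noetherian induction.
\end{proof}

\begin{lemma}\label{lem:nu}
Suppose that $W$ is level at $\pi=(\fp,\lambda)$. There are a subfield $k\subseteq(R_{(\fp)})_0$ with $q:=[k_\fp:k]<\infty$ and an additive function $\nu_\pi\colon\cC_W\to\NN$ such that:
\begin{enumerate}
\item $\nu_\pi(\pi)=q$, and $\nu_\pi(\pi')=0$ for $\pi'\ne\pi$;
\item $\nu_\pi(\HH_i(N))=q\cdot b_i^W(N,\pi)$ whenever $N$ is finitely generated, $i\in\ZZ$, and $\HH_j(N)\in\cC_W$ for all $j\ge i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=c(\fp)$, and invert the variables $\del_j\notin\fp$. In the group of Laurent monomials in these variables, those of degree zero form a direct summand, and they generate the field $k_\fp$. So the group has a basis $f_1,\dots,f_c,w_1,\dots,w_l$ in which the $f_a$ have degree zero and give a transcendence basis of $k_\fp$.

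Change the operators $x_j\del_j$ by the dual change of basis. This identifies the localization of $D$ with a localized Weyl algebra on the variables $f$, $w$, and $\del_j\in\fp$. The Euler operators keep their form. They involve neither the $f_a$ nor their conjugate variables $y_a$.

Let $k:=\CC(f)$, let $R^k:=k[w,\del_j\mid\del_j\in\fp]$, and let $D^k$ be the corresponding Weyl algebra over $k$. Write $M'$ for the localization of $M$ at the $\del_j\notin\fp$ and at the nonzero polynomials in $f$. The ring $D'$ is free over $D^k[w^{-1}]$ on the monomials in $y$. Hence
\begin{equation}\label{eq:induced}
\HH_i(N)'=D'\otimes_{D^k}\HH_i^k(N'),
\end{equation}
where $\HH^k$ is Euler--Koszul homology over $D^k$.

The inverted elements are units of $R_{(\fp)}$. So passing to $R^k$ does not change $\cP$, the rings $R_{(\fq)}$ and cones $\sigma_\fq$ for $\fq\in\cP$, or the functor $\II_\pi$. Over $k$, the primes in $\cP$ have complexity zero. Let $\psi$ be the functor of Theorem~\ref{thm:psi} for $D^k$.

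Filter $D'$ by degree in $y$, so that $\gr D'$ is a polynomial ring over $D^k[w^{-1}]$ in $c$ central variables. For $M\in\cC_W$, choose a good filtration $M'_m$ of $M'$ by graded $D^k[w^{-1}]$-submodules. By Theorem~\ref{thm:psi}(1) and (2), $\dim_k\psi(M'_m)$ is finite. By the Hilbert--Serre theorem, it is a polynomial of degree at most $c$ for large $m$. Set
\[
\nu_\pi(M):=\lim_{m\to\infty}\frac{c!}{m^c}\dim_k\psi(M'_m)\in\NN .
\]
Any two good filtrations are contained in shifts of each other, and good filtrations induce good filtrations on submodules and quotients. So $\nu_\pi$ is well defined and additive. If $M'=D'\otimes_{D^k}H$ with $H$ finitely generated over $D^k[w^{-1}]$, then $\nu_\pi(M)=\dim_k\psi(H)$. Thus (2) follows from \eqref{eq:induced} and Theorem~\ref{thm:psi}(3).

For (1), let $\pi'=(\fq,\kappa)$. If $\fq\not\subseteq\fp$, then $J(\pi')_{(\fp)}=0$, and so $\nu_\pi(\pi')=0$. Otherwise $\fq\in\cP$. A sufficiently divisible $t$ then lies in the simple $D^k$-module $\Sigma(\pi')$, so $(Dt)'=D'\otimes_{D^k}\Sigma(\pi')$. Now apply Theorem~\ref{thm:psi}(1).
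\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:upper}, $\mu:=\mu^{L,C}$ is a finite additive function on $\cC_W$. If $\mu(\pi)\ne0$ for a pair $\pi=(\fp,\lambda)$, then $C\subseteq\Ch^L(\fp)$, again by \eqref{eq:upper}. For each $\fq\in W$ with $\fq\subseteq\fp$, the variety $C$ is then a component of $\Ch^L(\fq)$, so $c(\fq)=\dim C-n$ by Proposition~\ref{prop:prime}. Hence $\mu(\pi)=0$ unless $W$ is level at $\pi$.

By Theorem~\ref{thm:char}, $\HH_j(N)\in\cC_W$ for all $j\ge i$. Apply Lemma~\ref{lem:additive} to $\HH_i(N)$, using $\mu$ and all the functions $\nu_\pi$. Lemma~\ref{lem:nu} gives $m_\pi=b_i^W(N,\pi)$ at the level pairs, so
\begin{equation}\label{eq:almost}
\mu(\HH_i(N))=\sum_{\pi\text{ level}}b_i^W(N,\pi)\,\mu(\pi).
\end{equation}

It remains to show that $\mu(\pi)=z^{L,C}(\pi)$. Let $\pi'=(\fq,v+\Lambda_\fq)$ be a pair with $\fq\in W$. Then \eqref{eq:almost} holds for $N=(R/\fq)(v)$ and all $i$. The space $V_\fq^\perp$ acts as zero on $D\otimes N$ and on each $\II_\pi(N)$. So their homology over $B$ is their homology over $B(\fq)$ tensored with $\bigwedge V_\fq^\perp$. Multiply \eqref{eq:almost} by $t^i$, sum over $i$, divide by $(1+t)^{d-r(\fq)}$, and set $t=-1$.

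By Proposition~\ref{prop:prime}, the left side becomes $e^{L,C}(\fq)$. With $k$ as in Lemma~\ref{lem:nu}, the coefficient of $\mu(\pi)$ becomes the rank of $\II_\pi(N)$ over $k\otimes B(\fq)$, divided by $[k_\fp:k]$. The module $\II_\pi(N)$ vanishes unless $\pi\preceq\pi'$, and in that case $N[\fq]\cong k_\fq$. By \eqref{eq:filtration} and Theorem~\ref{thm:IC},
\[
e^{L,C}(\fq)=\sum_{\pi=(\fp,\lambda)\preceq\pi'}[k_\fq:k_\fp]\;g([\fp,\fq])\;\mu(\pi).
\]
The interval $[\pi,\pi']$ of pairs is isomorphic to $[\fp,\fq]$, and field degrees are multiplicative along chains. So the identity in Theorem~\ref{thm:IC} inverts this system, and the solution is \eqref{eq:z}. The last assertion of the theorem follows from Theorem~\ref{thm:char}.
\end{proof}

\section{The cone of multiplicities}\label{sec:cone}

For a nonempty set of integers $\delta=\{d_0<\dots<d_p\}$, let $\mathbf v(\delta)$ be the sequence with entries
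\[
v_i(\delta):=\prod_{j\ne i}|d_j-d_i|^{-1}\quad\text{for }0\le i\le p,\qquad v_i(\delta):=0\quad\text{for }i>p.
\]
Let $\cB_e$ be the rational convex cone spanned by the $\mathbf v(\delta)$ with $\delta\subseteq\{0,\dots,e\}$.

The \emph{pure diagram} of type $\delta$ has the entry $v_i(\delta)$ in homological degree $i$ and internal degree $d_i$, and zeros elsewhere. By \cite{ES} and its extension \cite{BS}, the graded Betti table of any finitely generated module over a standard graded polynomial ring is a nonnegative rational combination of pure diagrams.

\begin{theorem}\label{thm:cone}
Let $N$ be a finitely generated graded $R$-module and $C$ a component of $\Char^L(\HH_0(N,\beta))$. Let $e$ be the codimension in $\CC^d$ of the span of the columns $a_j$ with $\xi_j|_C\ne0$. Then
\[
\big(\mu^{L,C}(\HH_i(N,\beta))\big)_{i\ge0}\in\cB_e\subseteq\cB_d .
\]
Conversely, every nonzero point of $\cB_d$ has a positive multiple of the form $(\rank\HH_i(R/I,\beta))_{i\ge0}$, where $A$ is pointed with $d$ rows, $I$ is a graded ideal, and all $\HH_i(R/I,\beta)$ are holonomic.
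\end{theorem}

\begin{proof}
Take $W=W_0$, so that Theorem~\ref{thm:main} applies to all $i$. Let $\pi$ be a level pair with $z^{L,C}(\pi)\ne0$. Then $C\subseteq\Ch^L(\fp)$, so $d-r(\fp)\le e$. It suffices to show that $(b_i^W(N,\pi))_i\in\cB_{d-r(\fp)}$.

By Lemma~\ref{lem:nu}(2), $b_i^W(N,\pi)=0$ for $i<0$. The complex $\II_\pi(\Cech_W(N))$ consists of nonnegatively graded $B$-modules. Applying the graded Nakayama lemma to its last nonzero cohomology shows that it is quasi-isomorphic to the module $\II_\pi(\Gamma_WN)$. This module is finitely generated over $k\otimes B$, with $k$ as in Lemma~\ref{lem:nu}.

The Koszul resolution of $B(\fq)$ has generators in degrees $0,\dots,d-r(\fq)$. By Theorem~\ref{thm:IC}, all of $\Tor^B_\bullet(\cL^\circ(\fq),\CC)$ lies in internal degrees $0,\dots,d-r(\fp)$. By \eqref{eq:filtration}, the same holds for $\II_\pi(\Gamma_WN)$. So only types $\delta\subseteq\{0,\dots,d-r(\fp)\}$ occur in the decomposition of its Betti table. This proves the first claim.

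For the converse, we start with the identity matrix, so that $R=\CC[\del_1,\dots,\del_d]$. Identify subsets of $\{1,\dots,d\}$ with their indicator vectors. For each nonempty $\delta\subseteq\{0,\dots,d\}$, there is a module $M_\delta$ with a free resolution $G_\bullet$ in which $G_i$ is a sum of $d!\,v_i(\delta)$ modules $R(\sigma)$ with $|\sigma|=d_i$. Such resolutions are due to Fl{\o}ystad \cite[\S4]{Flo}; we recall a construction by the method of \cite{ES}.

Let $c_1,\dots,c_m$ be the elements of $\{0,\dots,d\}\smallsetminus\delta$, and let $f_1,\dots,f_d$ be general sections of $\cO(1,\dots,1)$ on $(\PP^1)^m$. The sections $\del_jf_j$ on $\CC^d\times(\PP^1)^m$ vanish in codimension $d$, so their Koszul complex resolves a sheaf. Twist it by $\cO(c_1-1,\dots,c_m-1)$ and push it forward to $\CC^d$. The $j$th term has no cohomology if $j\notin\delta$. For $j=d_i$, it has cohomology only in degree $d_i-i$, of rank
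\[
\binom dj\prod_{a=1}^m|c_a-j|=d!\,v_i(\delta).
\]
So the derived pushforward is a free complex $G_\bullet$ of the stated shape. It is a resolution because a sheaf has no negative direct images.

Now take $\beta=0$. The module $R(\sigma)$ has no higher Euler--Koszul homology, and $\HH_0(R(\sigma))=D/D\cdot(x_j\del_j+\sigma_j)_j$ has rank one. A component $R(\sigma)\to R(\rho)$ of the differential of $G_\bullet$ is divisible by some $\del_j$ with $j\notin\rho$, so it induces zero after tensoring with $\CC(x)$. Therefore $\rank\HH_i(M_\delta,0)=d!\,v_i(\delta)$.

Finally, we pass to cyclic modules. A multiple of a given point of $\cB_d$ is the sequence of ranks for $R^a\oplus M$, where $M$ is a sum of modules $M_\delta$ with $|\delta|\ge2$. The module $M$ has rank zero over $R$ and a presentation in squarefree degrees, so $\del_1\cdots\del_d$ kills it. Consider the ring
\[
R\oplus(R^{a-1}\oplus M)(\mathbf 1)\quad\text{if }a>0,\qquad
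R/\langle\del_1\cdots\del_d\rangle\oplus M(\mathbf 1)\quad\text{if }a=0,
\]
in which the second summand is an ideal of square zero. Adding a variable for each generator of this ideal presents the ring as a graded quotient of a polynomial ring, for a pointed matrix with $d$ rows. The new variables act as zero on the ideal and on the quotient by it, so they do not change the ranks for these two modules. At $\beta=\mathbf 1$, the quotient contributes $(1,0,\dots)$ if $a>0$, and nothing if $a=0$. The long exact sequence gives the required ranks and holonomicity.
\end{proof}

For the toric ring, Corollary~\ref{cor:toric} improves this by one homological degree.

\begin{cor}\label{cor:toricCone}
In the setting of Corollary~\ref{cor:toric}, let $e$ be the codimension of the smallest face of $A$ containing $\tau$. Then $(\mu_i)_{i\ge1}$ is a nonnegative combination of the sequences $(v_{i+1}(\delta))_{i\ge1}$ with $\delta\subseteq\{0,\dots,e\}$. In particular, if $p\ge2$ is the largest index with $\mu_p\ne0$, then
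\[
\mu_{p-1}\ge\frac{e}{e-p}\,\mu_p .
\]
\end{cor}

\begin{proof}
Only faces $G\supseteq\tau$ contribute. The module $\cL(\Delta_\pi)$ is filtered by the $\cL^\circ(G')$ with $G'\in\Delta_\pi$, so its Betti table lies in internal degrees $0,\dots,e$. This gives the first claim. For the second, only types with $|\delta|\le p+2$ occur. If $|\delta|=p+2$, then
\[
\frac{v_p(\delta)}{v_{p+1}(\delta)}=\prod_{j<p}\frac{d_{p+1}-d_j}{d_p-d_j}\ge\prod_{j<p}\frac{e-j}{e-j-1}=\frac e{e-p}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:cone} is sharp for graded ideals, but toric ideals alone span a smaller cone. We determine it for $d=4$, and we do not know it for $d\ge5$.

\begin{example}
For $d=4$, the sequences $(\mu_1,\mu_2,\mu_3)$ of toric rings span the cone on
\[
(1,0,0),\qquad(5,2,0),\qquad(6,4,1).
\]
To see this, let $b_i$ be the Betti numbers of a nonzero $\cL(\Delta_\pi)$. This module embeds in the sum of the $\cL(G')$ over the maximal $G'\in\Delta_\pi$. If $b_4\ne0$, it has depth zero, so $\Delta_\pi=\{\varnothing\}$ and $(b_2,b_3,b_4)=(6,4,1)$.

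Suppose that $b_4=0$. The types of size four that contain $0$ give multiples of $(1,3,3,1)$, $(3,8,6,1)$, $(1,2,2,1)$, and $(1,6,8,3)$, and the remaining type gives $(1,3,3,1)$. The degree zero part of $\cL(\Delta_\pi)$ has dimension one, so $b_2\ge3b_3-1$. If $b_3=1$, then the entries of the last differential generate an ideal of height at least three, so $b_2\ge3$. In all cases $2b_2\ge5b_3$.

Conversely, let $I\subseteq B=\CC[s_1,\dots,s_4]$ be generated by squarefree monomials $s^\sigma$. Let $A$ consist of twice the unit vectors and the vectors $\mathbf 1+2\sigma$, viewed in the lattice $\ZZ A$, and let $\beta=\mathbf 1$. Each proper face is simplicial of volume one and lies in one pair. For $L=F$ and $C=T^*_XX$, the number \eqref{eq:z} is thus $1$ at the empty face and $0$ at the other proper faces. At the empty face, $\cL(\Delta_\pi)=B/I$. So $\mu_i=\dim\Tor^B_{i+1}(B/I,\CC)$ for $i\ge1$. The ideals $\langle s_1,s_2\rangle$, $\langle s_1s_2,s_1s_3,s_2s_3,s_4\rangle$, and $\fm$ give the three rays.
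\end{example}

\end{document}
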